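\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremBone}{Theorem B.1}
\newtheorem*{theoremBtwo}{Theorem B.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Clarke's duality via Fourier truncation]{Symplectic homology of convex domains and Clarke's duality via Fourier truncation}
\author{Claude}
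\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matijevi\'c's theorem that the sublevel sets of Clarke's dual functional compute the filtered positive ($S^1$-equivariant) symplectic homology of a convex domain, and hence that its Gutt--Hutchings capacities are the spectral invariants of Ekeland and Hofer. By the inverse function theorem, the Floer complex for the standard complex structure is the Morse complex of the action functional on trigonometric polynomials of large degree. Clarke's functional is then reached by completing a square. The argument needs neither positive curvature nor non-degeneracy of the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a \emph{convex body} we mean a compact convex set $C\subset\R^{2n}$ with the origin in its interior. It is \emph{smooth} if its boundary is. Let $H_C$ be the positively $2$-homogeneous function equal to $1$ on $\partial C$, and let $H_C^*(w)=\max_x(\langle x,w\rangle-H_C(x))$ be its Fenchel conjugate. Write $J_0$ for multiplication by $i$ on $\R^{2n}=\mathbb{C}^n$ and $\T=\R/\Z$. A loop $x:\T\to\R^{2n}$ has action
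\[
\cA(x)=\frac12\int_\T\langle-J_0\dot x,x\rangle\,dt .
\]
For smooth $C$, the spectrum $\sigma(\partial C)$ consists of the periods of the closed Reeb orbits on $\partial C$. These are the numbers $T>0$ for which $\dot x=TJ_0\nabla H_C(x)$ has a non-zero $1$-periodic solution. The spectrum is closed, nowhere dense and bounded away from zero.

Let $H^1_0$ be the space of $H^1$-loops with zero mean. Clarke's dual functional \cite{Cla79} is
\[
\Psi_C:\Lambda=\{v\in H^1_0\mid\cA(v)=1\}\to\R,\qquad \Psi_C(v)=\int_\T H_C^*(-J_0\dot v)\,dt .
\]
It is invariant under the circle action $\theta\cdot v=v(\cdot-\theta)$. As in \cite{Mat24}, coefficients are in $\Z_2$ throughout.

\medskip\noindent\textbf{Spectral invariants}

Let $\mathsf e$ generate $\Ho^2(BS^1)$. An $S^1$-space $X$ has Fadell--Rabinowitz index at least $k$ when $\mathsf e^{k-1}$ pulls back to a non-zero class on $X\times_{S^1}ES^1$. Ekeland and Hofer \cite{EH87} defined
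\[
s_k(C)=\inf\{L>0\mid \{\Psi_C<L\}\text{ has index at least }k\}.
\]

\medskip\noindent\textbf{Gutt--Hutchings capacities}

For a smooth star-shaped domain $C$ with non-degenerate Reeb flow, these capacities are given by \cite[Remark 4.8]{GH18}
\[
c_k^{GH}(C)=\inf\bigl\{L>0\bigm| \SH^{S^1,+,<L}_{n-1+2k}(C)\to\SH^{S^1,+}_{n-1+2k}(C)\text{ is non-zero}\bigr\},
\]
where $\SH^{S^1,+}$ is positive $S^1$-equivariant symplectic homology \cite{Vit99,BO17}. For other domains they are defined by approximation. We give a new proof of the following theorem of Matijevi\'c \cite{Mat24}.

\begin{theoremA}
Every convex body $C$ satisfies $c_k^{GH}(C)=s_k(C)$ for all $k\geq1$.
\end{theoremA}

It follows from the second of two statements about filtered homology.

\begin{theoremBone}
Let $C$ be a smooth convex body. There are isomorphisms
\[
D_L:\Ho_*(\{\Psi_C<L\})\to\SH^{+,<L}_{*+n+1}(C),\qquad L\in\R\setminus\sigma(\partial C),
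\]
such that for $L_1<L_2$ the following square, whose vertical arrows come from inclusions, commutes.
\[
\begin{tikzcd}
\Ho_*(\{\Psi_C<L_2\})\arrow[r,"D_{L_2}"]&\SH^{+,<L_2}_{*+n+1}(C)\\
\Ho_*(\{\Psi_C<L_1\})\arrow[u]\arrow[r,"D_{L_1}"]&\SH^{+,<L_1}_{*+n+1}(C)\arrow[u]
\end{tikzcd}
\]
\end{theoremBone}

\begin{theoremBtwo}
Let $C$ be a smooth convex body. There are isomorphisms
\[
D_L^{S^1}:\Ho^{S^1}_*(\{\Psi_C<L\})\to\SH^{S^1,+,<L}_{*+n+1}(C),\qquad L\in\R\setminus\sigma(\partial C),
\]
for which the corresponding squares commute.
\end{theoremBtwo}

For strongly convex, non-degenerate $C$ these are Theorems C.1 and C.2 of \cite{Mat24}. The proof there builds on the work of Abbondandolo and Kang \cite{AK22}, who compare the Floer complex of a convex Hamiltonian with the Morse complex of its dual functional by counting half-cylinders with a non-local boundary condition. Matijevi\'c develops the Fredholm, compactness and gluing theory of this problem equivariantly, shows with three further families of moduli spaces that the count commutes with continuation, and then passes to $\Psi_C$ by gradient deformations. Deutsch \cite{Deu26} has added signs to that comparison, extending it to all commutative coefficient rings. Related comparisons are due to Irie \cite{Iri22}, with loop space homology, and to Gutt and Ramos \cite{GR24}, with the Morse complex of the action functional on $H^{1/2}$.

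\medskip\noindent\textbf{Idea of the proofs.}

We use a single Hamiltonian and no boundary value problem. There are three steps.

\begin{itemize}
\item For the structure $J_0$, Floer's equation is a fixed point equation $u=G(g(u))$ in a space of bounded paths. Discarding the Fourier modes above $N$ changes $G$ by at most $1/N$ in norm. So for large $N$ the Floer complex \emph{equals} a finite-dimensional Morse complex (Theorem \ref{thm:complex}).
\item On trigonometric polynomials, an isotopy replaces $\int\varphi(H_C)$ by $\varphi(\int H_C)$ in the action functional. A Mayer--Vietoris sequence, Fenchel's formula and the Thom isomorphism then lead to a truncation of $\Psi_C$ (Section \ref{sec:duality}).
\item These comparisons hold up to small shifts of the levels. This is enough to compute the ranks of the inclusion maps, and the ranks determine the filtered homology (Section \ref{sec:main}). In particular, we never compare the constructions made for different choices.
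\end{itemize}

Both theorems are proved at once by working over $S^{2m+1}$, the non-equivariant case being $m=0$. We take for granted the foundations of symplectic homology and finite-dimensional Morse theory. We use no result of \cite{Mat24}, and from \cite{AK22} only the a priori estimate that enters the definition of the Floer complex.

Several ideas are borrowed. Finite-dimensional reduction of the action functional goes back to Amann, Conley and Zehnder \cite{AZ80,CZ84}, and Viterbo compared Floer homology with generating functions in \cite{Vit18}. Our first step follows the strategy by which Lidman and Manolescu \cite{LM18} match monopole Floer homology with its spectral truncations. The action on a level set of $\int H_C$ was studied in \cite{BLMR85}. Doubling the variables by Fenchel's formula is the mechanism of Toland's duality \cite{Tol78}; a change of variables on an enlarged space that relates the direct and dual action is sketched informally in \cite[Appendix B]{AK22}.

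\medskip\noindent\textbf{Outlook.} In Sections \ref{sec:floer}--\ref{sec:duality}, convexity enters only in Lemma \ref{lem:square}, so the finite-dimensional model is available for star-shaped domains too. Other coefficients would require a comparison of orientations in Theorem \ref{thm:complex}, which we do not carry out. Our isomorphisms are natural in the sense of \cite{Mat24}, namely that the squares above commute, but we do not single out a preferred family of them.

\section{Floer complex for the standard complex structure}\label{sec:floer}

Until the last section, $C$ is a smooth convex body. Then $H_C$ is convex and $\nabla H_C$ is Lipschitz. We abbreviate $\sigma=\sigma(\partial C)$ and $\sigma_0=\sigma\cup\{0\}$.

Let $L^2=L^2(\T,\R^{2n})$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $W=H^1(\T,\R^{2n})$. The operator $A=-J_0\frac{d}{dt}$ is self-adjoint on $L^2$ with domain $W$ and spectrum $2\pi\Z$, and $\cA(x)=\frac12\langle Ax,x\rangle$. Let $E_N$ be the sum of its eigenspaces with eigenvalues in $[-2\pi N,2\pi N]$, and $P_N$ the orthogonal projection onto $E_N$. The subspaces $E_N^{\leq0}$ and $E_N^{\geq0}$ correspond to the non-positive and non-negative eigenvalues, and
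\[
d=\dim E_N^{\leq0}=2n(N+1).
\]
We also allow $N=\infty$, with $E_\infty=W$ and $P_\infty=I$. Gradients of functionals are taken in $L^2$. Fix a slope $\eta>0$ outside $\sigma$.

\begin{lemma}\label{lem:nonres}
There is $c>0$ such that $\|Ax-\eta P_N\nabla H_C(x)\|\geq c\|x\|$ for all large $N\leq\infty$ and all $x\in E_N$.
\end{lemma}

\begin{proof}
Otherwise the left side tends to zero along unit vectors $x_\nu\in E_{N_\nu}$ with $N_\nu\to\infty$. These are bounded in $W$, so a subsequence converges in $L^2$ to a unit vector $x$ with $Ax=\eta\nabla H_C(x)$. This contradicts $\eta\notin\sigma$.
\end{proof}

\noindent\textbf{Hamiltonians}

Fix $\delta>0$. A \emph{profile} is a smooth convex function $\varphi:[0,\infty)\to\R$ which is constant on $[0,1]$, has slope $\eta$ near infinity, and satisfies
\begin{equation}\label{eq:profile}
\eta(r-1)_+-\delta\leq\varphi(r)<\eta(r-1)_+ .
\end{equation}
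Fix a profile and put $K=\varphi\circ H_C$. A $1$-periodic orbit of $K$ lies on a level $H_C=r$ with $T=\varphi'(r)\in\sigma_0$. By \eqref{eq:profile}, its Hamiltonian action is
\begin{equation}\label{eq:actions}
rT-\varphi(r)=\max_{r'\geq0}\,(r'T-\varphi(r'))\in[T,T+\delta].
\end{equation}

Fix $m\geq0$. Let $e_0,\dots,e_m$ be the standard basis of $\mathbb{C}^{m+1}$, and let $f(z)=\sum_j j|z_j|^2$ on $S^{2m+1}$. The negative gradient line $z_p$ of $f$ through $p$ is
\begin{equation}\label{eq:zp}
z_p(s)=\frac{(e^{-2js}p_j)_j}{|(e^{-2js}p_j)_j|}.
\end{equation}
We consider Hamiltonians
\[
H_z(t,x)=K(x)+h(t,x,z)-\kappa f(z),\qquad 0<\kappa\leq1,\quad\|h\|_{C^2}\leq1,
\]
where $h$ is smooth, compactly supported, and satisfies $h(t+\theta,x,e^{2\pi i\theta}z)=h(t,x,z)$. The functional
\[
\Phi_H(x,z)=\cA(x)-\int_\T H_z(t,x(t))\,dt
\]
and the system
\begin{equation}\label{eq:flow}
u'=-Au+P_N\nabla H_z(u),\qquad z'=-\nabla f(z)
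\end{equation}
descend to $M_N=E_N\times_{S^1}S^{2m+1}$. For $N=\infty$, \eqref{eq:flow} is the system of family Floer homology \cite{BO17,GH18} for $J_0$, with $s$ oriented so that the action decreases. For $N<\infty$ it is a complete smooth flow. We always require
\begin{itemize}
\item[(H1)] $\partial_zH[\nabla f]\leq-\frac\kappa2|\nabla f|^2$.
\end{itemize}
The term $\kappa f$ does not affect \eqref{eq:flow}; it is there to make (H1) possible. Along solutions,
\begin{equation}\label{eq:lyap}
\tfrac{d}{ds}\Phi_H(u,z)\leq-\|u'\|^2-\tfrac\kappa2|z'|^2 .
\end{equation}

A \emph{trajectory} is a non-constant solution that converges in $M_N$ to rest points as $s\to\pm\infty$. For $N=\infty$ we speak of \emph{Floer trajectories}. The rest points in $M_\infty$ are the classes $\alpha=[x,e_j]$ with $x$ a $1$-periodic orbit of $H_{e_j}$. Their degree is $|\alpha|=\mu_{CZ}(x)+2j$, where the path $e^{\pi tJ_0}$, $t\in[0,1]$, has Conley--Zehnder index $n$.

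A trajectory from $[x,e_i]$ to $[y,e_j]$ has a unique lift $(u,z_p)$ with $p$ in the manifold
\[
Z=Z_{ij}=\{p\in S^{2m+1}\mid p_i>0,\ p_j\neq0,\ p_l=0\text{ for }l\notin[j,i]\}.
\]
Then $u$ runs from $x$ to $y_p=(\arg p_j/2\pi)\cdot y$. We denote the trajectory by $(p,u)$.

To linearize at a Floer trajectory, put
\[
S=\nabla^2H_{z_p}(u),\qquad D=\partial_s+A-S,\qquad Bq=\partial_p\bigl(\nabla H_{z_p}(u)\bigr)[q].
\]
Fix a smooth function $\chi_+(s)$ equal to $0$ for $s\leq0$ and to $1$ for $s\geq1$, and let $\chi_-=1-\chi_+$. Let $\mathcal T$ be the space of pairs $(q,\xi)$ with $q\in T_pZ$ and
\begin{equation}\label{eq:hat}
\hat\xi:=\xi-\chi_+\,\partial_py_p[q]\in H^1(\R\times\T).
\end{equation}
We call $H$ \emph{regular} if it satisfies (H1) and the usual genericity conditions:
\begin{itemize}
\item[(H2)] The $1$-periodic orbits of every $H_{e_j}$ are non-degenerate.
\item[(H3)] At every Floer trajectory, the map $\mathcal T\to L^2(\R\times\T)$, $(q,\xi)\mapsto D\xi-Bq$, is onto.
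\end{itemize}
Under (H2), Floer trajectories converge exponentially with all derivatives, and the map in (H3) has index $|\alpha|-|\beta|$ at a trajectory from $\alpha$ to $\beta$. So for regular $H$ every Floer trajectory lowers the degree.

\medskip\noindent\textbf{Floer complex and symplectic homology}

For regular $H$, the Floer complex is generated by the rest points in $M_\infty$. Its differential counts, up to time shift, the finitely many trajectories that lower the degree by one. Let $\HF^{(a,b)}_*(H)$ be the homology of its part with action in $(a,b)$.

As in \cite{AK22,Mat24}, any uniformly bounded compatible almost complex structure may be used here. The estimate \cite[Proposition 3.1 and Remark 3.2]{AK22} bounds solutions in $C^0$ in terms of their energy for all such structures, so continuation identifies the homology for $J_0$ with that for a structure which is cylindrical at infinity.

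For $L>0$ outside $\sigma$, choose $0<a<\min(\sigma\cup\{L\})$. The group $\SH^{(m),+,<L}_*(C)$ is the direct limit of $\HF^{(a,L)}_*$ over the Hamiltonians parametrized by $S^{2m+1}$ that are negative on $C$ and affine in $H_C$ at infinity. It does not depend on $a$. We have
\[
\SH^{+,<L}_*(C)=\SH^{(0),+,<L}_*(C),\qquad \SH^{S^1,+,<L}_*(C)=\varinjlim_m\SH^{(m),+,<L}_*(C),
\]
and all these groups are zero for $L\leq0$. It is well known that below the slope no limit over Hamiltonians is needed; see \cite{Vit99,CGGM24}. We recall the argument.

\begin{lemma}\label{lem:one}
Let $H$ be regular, with $\kappa$ and $\|h\|_{C^2}$ small. The actions of the rest points lie within $2\delta$ of $\sigma_0$. If $L<\eta$, and both $a$ and $L$ are at distance more than $5\delta$ from $\sigma_0\cup\{\eta\}$, then $\HF^{(a,L)}_*(H)\to\SH^{(m),+,<L}_*(C)$ is an isomorphism.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:actions} by compactness. Floer homology in the window $(a,L)$ is insensitive to small perturbations, which we now suppress. A cofinal family is formed by the functions $(\bar\varphi+\psi)\circ H_C$, where $\bar\varphi\geq\varphi$ is a profile and $\psi\geq0$ is convex, affine at infinity, and zero wherever $\bar\varphi'<\eta$. Put $\bar K=\bar\varphi\circ H_C$.

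Consider the three continuation maps given by $K\leq\bar K\leq K+\delta\leq\bar K+\delta$. The composition of two consecutive ones just shifts the window by $\delta$, so it is an isomorphism by \eqref{eq:actions}. Hence all three maps are isomorphisms.

Adding $\psi\circ H_C$ to $\bar K$ changes nothing near the old orbits and creates only orbits of action greater than $\eta$. Below $L$, the continuation chain map of the linear homotopy is therefore triangular with respect to the action, and the constant solutions put ones on its diagonal.
\end{proof}

In particular, $\SH^{(m),+,<L}_*(C)$ is finite-dimensional and does not change when $L$ varies in a component of $\R\setminus\sigma$. The complex for $m$ is a subcomplex of the one for $m+1$, and the quotient is the non-equivariant complex with degrees raised by $2m+2$. Hence
\begin{equation}\label{eq:stable}
\SH^{(m),+,<L}_k(C)=\SH^{S^1,+,<L}_k(C)\quad\text{for fixed $k$, $L$ and all large $m$.}
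\end{equation}

\section{The Floer equation on bounded paths}

Let $\cX=C_b(\R,W)$ be the space of bounded continuous paths with the supremum norm, and let $\cY=L^2(\R,W)$.

Let $Q$ be an invertible operator that differs from $A$ by a smooth loop of symmetric matrices, and let $\Pi^\pm$ be its positive and negative spectral projections. Let $G_Q$ be convolution with the kernel equal to $e^{-sQ}\Pi^+$ for $s>0$ and to $-e^{-sQ}\Pi^-$ for $s<0$. The norm of this kernel on $W$ decays exponentially in $|s|$. Therefore
\begin{equation}\label{eq:green}
G_Q:\cX\to\cX,\qquad G_Q:\cY\to\cX\cap H^1(\R\times\T)
\end{equation}
are bounded, and $G_Qw$ is the only solution of $\xi'+Q\xi=w$ with $\sup_s\|\xi(s)\|<\infty$.

Put $G=G_{A+\pi}$ and $g_z(x)=\nabla H_z(x)+\pi x$. For $u\in\cX$, the first equation of \eqref{eq:flow}, together with the condition $u(s)\in E_N$, is equivalent to
\begin{equation}\label{eq:fixed}
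u=P_NG\bigl(g_z(u)\bigr).
\end{equation}
On $E_l^\perp$ the kernel of $G$ has norm at most $e^{-2\pi l|s|}$. This gives the estimate on which the comparison rests:
\begin{equation}\label{eq:tail}
\|(I-P_l)G\|_{\cX\to\cX}\leq1/l,\qquad l\geq1 .
\end{equation}

\begin{lemma}\label{lem:bounds}
There is a compact set $\mathcal K\subset W$, independent of $h$ and $\kappa$, such that for all large $N\leq\infty$ every rest point and every trajectory $(u,z)$ satisfies $u(\R)\subset\mathcal K$.
\end{lemma}

\begin{proof}
All constants below are independent of $N$, $h$ and $\kappa$. Since $\nabla H_z-\eta\nabla H_C$ is bounded, Lemma \ref{lem:nonres} gives
\begin{equation}\label{eq:coercive}
\|u'(s)\|\geq c\|u(s)\|-c_1 .
\end{equation}
So the rest points are bounded in $L^2$, hence in $W$, and their actions are bounded. By \eqref{eq:lyap}, trajectories satisfy $\int\|u'\|^2ds\leq c_2^2$. On any interval of length one, $\|u'\|\leq c_2$ at some point and $u$ moves by at most $c_2$ in $L^2$. Thus \eqref{eq:coercive} bounds $\sup_s\|u(s)\|$, and $\|P_lu\|_\cX\leq c_3l$ for $l\geq1$.

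The second derivatives of $H$ are bounded, so $\|g_z(x)\|_W\leq c_4(1+\|x\|_W)$. By \eqref{eq:fixed} and \eqref{eq:tail},
\[
\|(I-P_l)u\|_\cX\leq c_4(1+\|u\|_\cX)/l .
\]
Taking one $l\geq2c_4$ bounds $\|u\|_\cX$. Then $\|(I-P_l)u\|_\cX\leq c_5/l$ for all $l$. These bounds define a compact subset of $W$.
\end{proof}

\begin{lemma}\label{lem:regular}
Regular Hamiltonians exist with $\kappa$ and $\|h\|_{C^2}$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix $\kappa$, and an open ball $\Omega\subset\R^{2n}$ containing all loops in $\mathcal K$. By Lemma \ref{lem:bounds}, transversality is an issue only inside $\Omega$. By \cite[Theorem 5.1]{FHS95}, ordinary Floer trajectories for a fixed almost complex structure are regular after a generic perturbation of the Hamiltonian. So there is an arbitrarily small compactly supported $h_0(t,x)$ such that $K+h_0$ is non-degenerate and $(K+h_0,J_0)$ is regular.

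Let $\rho$ be a cutoff function vanishing on $[0,\frac34]$ and equal to $1$ near $1$. Let $O=\{z\in S^{2m+1}\mid|z_j|<\frac34\text{ for all }j\}$. Put
\[
h(t,x,z)=\sum_j\rho(|z_j|)\,h_0\Bigl(t-\frac{\arg z_j}{2\pi},x\Bigr)+h_1(x,e^{-2\pi it}z),
\]
with $h_1$ vanishing outside $\Omega\times O$. The flow \eqref{eq:zp} preserves $\arg z_j$, so $\partial_zh[\nabla f]=0$ near the critical set of $f$. Hence (H1) holds when $h_0$ and $h_1$ are small. The choice of $h_0$ gives (H2), and (H3) for constant $z_p$.

A non-constant $z_p$ passes through $O$, because the closed sets $\{|z_j|\geq\frac34\}$ are disjoint. Moreover $(s,t)\mapsto e^{-2\pi it}z_p(s)$ is an embedding, since $f$ decreases strictly along $z_p$. So by varying $h_1$ we can add to the equation any function of $(s,t)$ with small support in $\{z_p(s)\in O\}$. An element of $\ker D^*$ orthogonal to these variations vanishes on an open set, hence everywhere by unique continuation \cite{FHS95}. The Sard--Smale theorem now gives (H3) for generic $h_1$.
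\end{proof}

From now on $H$ is regular. The map $(z,x)\mapsto g_z(x)$ is smooth from $S^{2m+1}\times W$ to $W$, with derivatives bounded on bounded sets. By \eqref{eq:zp}, $p\mapsto z_p$ is smooth from $Z$ to $C_b(\R,\mathbb C^{m+1})$. Hence
\[
F_N:Z\times\cX\to\cX,\qquad F_N(p,u)=u-P_NG\bigl(g_{z_p}(u)\bigr)
\]
is smooth, and by \eqref{eq:tail} we have $F_N\to F_\infty$ in $C^1$ near every point.

\begin{lemma}\label{lem:linear}
At a Floer trajectory $(p,u)$ from $\alpha$ to $\beta$, the differential $dF_\infty$ is onto and its kernel has dimension $|\alpha|-|\beta|$.
\end{lemma}

\begin{proof}
For $w\in\cX$, the equation $dF_\infty(q,\xi+w)=w$ means $D\xi-Bq=(S+\pi)w$. So we must solve $D\xi-Bq=w$ in $T_pZ\times\cX$ for every $w\in\cX$, and count the solutions for $w=0$. Let $S_\pm$ be the limits of $S$ as $s\to\pm\infty$. The operators $Q_\pm=A-S_\pm$ are invertible by (H2).

We claim that \emph{if $D\xi-Bq\in\cY$, then $(q,\xi)\in\mathcal T$ exactly when $\xi\in\cX$.} Define $\hat\xi$ by the formula in \eqref{eq:hat}. The term $D(\xi-\hat\xi)-Bq$ decays exponentially, because $y_p$ is a periodic orbit of $H_{z_p(+\infty)}$ for every $p$. Thus $D\hat\xi\in\cY$. If $\hat\xi\in H^1(\R\times\T)$, then $(\partial_s+A+\pi)\hat\xi\in\cY$, so $\hat\xi\in\cX$ by \eqref{eq:green}. If $\hat\xi\in\cX$, then
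\[
(\partial_s+Q_\pm)(\chi_\pm\hat\xi)=\chi_\pm D\hat\xi+\bigl(\chi_\pm'+\chi_\pm(S-S_\pm)\bigr)\hat\xi\in\cY,
\]
so $\hat\xi\in H^1(\R\times\T)$ by \eqref{eq:green}. This proves the claim.

It follows that the kernel is the same as in (H3). Given $w\in\cX$, put $\xi_0=\sum_\pm\chi_\pm G_{Q_\pm}w\in\cX$. Then
\[
D\xi_0-w=\sum_\pm\bigl(\chi_\pm'+\chi_\pm(S_\pm-S)\bigr)G_{Q_\pm}w\in\cY .
\]
By (H3) there is $(q,\xi_1)\in\mathcal T$ with $D\xi_1-Bq=w-D\xi_0$. The claim gives $\xi_1\in\cX$, and $(q,\xi_0+\xi_1)$ is the required solution.
\end{proof}

\section{Identification of the chain complexes}

\begin{theorem}\label{thm:complex}
Let $H$ be regular. The following holds for all large finite $N$.
\begin{enumerate}
\item The rest points in $M_\infty$ and $M_N$ are in bijection, $\alpha\mapsto\alpha_N$, with $\alpha_N\to\alpha$ as $N\to\infty$. Each $\alpha_N$ is hyperbolic, of Morse index $|\alpha|+d-n$.
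\item If $|\alpha|\leq|\beta|$, there is no trajectory from $\alpha_N$ to $\beta_N$.
\item If $|\alpha|=|\beta|+1$, then $W^u(\alpha_N)$ and $W^s(\beta_N)$ are transverse. Up to time shift, there are as many trajectories from $\alpha_N$ to $\beta_N$ as Floer trajectories from $\alpha$ to $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the inverse function theorem in the following form. Suppose that maps between Banach spaces converge in $C^1$ near a zero of the limit map at which the differential is invertible. Then in some fixed neighbourhood they eventually have exactly one zero. These zeros converge to the given one, and the differentials at them are invertible.

\smallskip\noindent\textbf{Claim} (1): The rest points over $e_j$ are the zeros of the map
\[
W\to W,\qquad x\mapsto x-P_N(A+\pi)^{-1}g_{e_j}(x).
\]
These maps converge in $C^1$ on bounded sets, and by (H2) the limit has invertible differential at its zeros. All zeros lie in $\mathcal K$. This gives the bijection $x\mapsto x_N$ between finite sets.

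To find the index, consider the paths of self-adjoint operators
\[
Q_{N,\tau}=A+\pi-P_N\bigl(\tau\nabla^2H_{e_j}(x_N)+(2-\tau)\pi\bigr)P_N,\qquad\tau\in[0,1].
\]
As operators $W\to L^2$ they converge, uniformly in $\tau$, to a path from $A-\pi$ to $A-\nabla^2H_{e_j}(x)$. The limit path has invertible ends, and the net number of its eigenvalues that become negative is $\mu_{CZ}(x)-n$ by \cite{RS95}. Both facts persist for large $N$. On $E_N^\perp$ the path $Q_{N,\tau}$ is constant. On $E_N$ it joins $A-\pi$, which has $d$ negative eigenvalues, to the Hessian of $\Phi_H(\cdot,e_j)|_{E_N}$ at $x_N$. So this Hessian is non-degenerate of index $d+\mu_{CZ}(x)-n$. The linearized flow on $M_N$ is block triangular, and the base $\mathbb CP^m$ adds $2j$ to the index.

\smallskip\noindent\textbf{Claim} (2): Let $|\alpha|-|\beta|\leq1$, and let $\gamma_N$ be trajectories from $\alpha_N$ to $\beta_N$ along a sequence $N\to\infty$. We prove more than (2): \emph{after time shifts, a subsequence converges in $M_\infty$, uniformly on $\R$, to a Floer trajectory from $\alpha$ to $\beta$.} This forces $|\alpha|-|\beta|=1$.

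By Lemma \ref{lem:bounds}, the paths $u_N$ stay in $\mathcal K$ and are uniformly Lipschitz in $L^2$, so they are equicontinuous in $W$. Hence every sequence of shifts of the $\gamma_N$ has a subsequence converging locally uniformly to a solution of \eqref{eq:flow} with $N=\infty$. The limit is smooth by elliptic regularity. By \eqref{eq:lyap} it is a rest point or a Floer trajectory.

By \eqref{eq:lyap}, $\alpha\neq\beta$. Take a closed ball around $\alpha$ containing no other rest point, and shift $\gamma_N$ so that it first reaches the boundary at time $0$. A subsequence converges to a Floer trajectory $\gamma^1$ from $\alpha$ to some $\alpha^1$. The only solution contained in the ball is $\alpha$, so $\gamma_N(s_N)\to\alpha$ whenever $s_N\to-\infty$. If also $\gamma_N(s_N)\to\alpha^1$ whenever $s_N\to+\infty$, then $\alpha^1=\beta$ and the convergence is uniform.

Otherwise, along a subsequence, $\gamma_N$ stays in some small ball around $\alpha^1$ for a time tending to infinity and then reaches its boundary. Shifting to that moment produces a Floer trajectory $\gamma^2$ starting at $\alpha^1$, and we repeat. Since the action decreases, we end with a chain of at least two Floer trajectories from $\alpha$ to $\beta$. Each lowers the degree, contradicting $|\alpha|-|\beta|\leq1$.

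\smallskip\noindent\textbf{Claim} (3): Choose $\ell\in(\Phi_H(\beta),\Phi_H(\alpha))$ which is not the action of a rest point in $M_\infty$. Normalize trajectories to have action $\ell$ at time $0$. They are then zeros of
\[
\widetilde F_N:Z\times\cX\to\cX\times\R,\qquad\widetilde F_N(p,u)=\bigl(F_N(p,u),\ \Phi_H(u(0),p)-\ell\bigr).
\]
At a normalized Floer trajectory from $\alpha$ to $\beta$, Lemma \ref{lem:linear} shows that $dF_\infty$ is onto, with kernel spanned by $(z_p'(0),u')$. By \eqref{eq:lyap}, the second component of $d\widetilde F_\infty$ is non-zero on this vector. So $d\widetilde F_\infty$ is invertible, and for large $N$ there is exactly one zero of $\widetilde F_N$ nearby. This zero is a bounded orbit in $M_N$, uniformly close to the Floer trajectory, so it runs from $\alpha_N$ to $\beta_N$.

For large $N$ there are no other normalized trajectories from $\alpha_N$ to $\beta_N$. Indeed, by the proof of (2), any sequence $(p_N,u_N)$ of them has a subsequence converging uniformly in $M_\infty$ to a normalized Floer trajectory $(p,u)$. Since $Z$ embeds in $\mathbb CP^m$, we have $p_N\to p$, so $z_{p_N}\to z_p$ uniformly. As $S^1$ acts freely on the sphere, $u_N\to u$ in $\cX$. Thus $(p_N,u_N)$ enters the neighbourhood where uniqueness holds.

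Finally, a vector tangent to both $W^u(\alpha_N)$ and $W^s(\beta_N)$ gives a bounded solution of the linearized flow, that is, an element of the line $\ker dF_N$. Since the Morse indices differ by one, the intersection is transverse.
\end{proof}

We now apply the Morse homology theorem, in the following form; see \cite[Section 2]{AM06}. Consider a complete flow on a manifold with finitely many rest points, all hyperbolic, and with a Lyapunov function $\Phi$ satisfying the Palais--Smale condition. Suppose that stable and unstable manifolds are transverse whenever the index difference is at most one. If no rest point has value $a$ or $b$, then the part of the Morse complex between $a$ and $b$ computes $\Ho_*(\{\Phi<b\},\{\Phi<a\})$, naturally in $(a,b)$. On $M_N$ the hypotheses follow from \eqref{eq:lyap}, \eqref{eq:coercive} and Theorem \ref{thm:complex}.

\begin{corollary}\label{cor:morse}
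Let $I\subset\R$ be a compact set containing no action of a rest point in $M_\infty$. For large $N$ and all $a<b$ in $I$ there are isomorphisms
\[
\HF^{(a,b)}_*(H)\cong\Ho_{*+d-n}\bigl(M_N\cap\{\Phi_H<b\},\,M_N\cap\{\Phi_H<a\}\bigr),
\]
compatible with increasing $a$ and $b$. \qed
\end{corollary}

\section{From the action functional to Clarke's functional}\label{sec:duality}

For a pair of $S^1$-spaces, put
\[
\Ho^{(m)}_*(X,Y)=\Ho_*(X\times_{S^1}S^{2m+1},\,Y\times_{S^1}S^{2m+1}).
\]
All sets and maps in this section are invariant or equivariant, and $N$ is finite unless stated otherwise. Write
\[
\cH(x)=\int_\T H_C(x)\,dt,\qquad\cH^*(w)=\int_\T H_C^*(w)\,dt .
\]

\noindent\textbf{Moving the profile outside the integral}

For $\tau\in[0,1]$ consider
\[
\Phi^\tau(x)=\cA(x)-(1-\tau)\int_\T\varphi(H_C(x))\,dt-\tau\varphi(\cH(x)).
\]
Thus $\Phi^0$ is the action functional of $K$.

\begin{lemma}\label{lem:isotopy}
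Let $I\subset\R$ be compact and disjoint from $\sigma_0+[0,\delta]$. For large $N$, some equivariant homeomorphism of $E_N$ maps $\{\Phi^0<a\}$ onto $\{\Phi^1<a\}$ for all $a\in I$.
\end{lemma}

\begin{proof}
We have
\[
\nabla\Phi^\tau(x)=Ax-\lambda\nabla H_C(x),\qquad\lambda=(1-\tau)\varphi'(H_C(x))+\tau\varphi'(\cH(x)).
\]
At a critical point in $W$, the function $H_C(x(t))$ is constant, and therefore equal to $\cH(x)$. So the critical points and values do not depend on $\tau$. By \eqref{eq:actions}, some compact neighbourhood $I'$ of $I$ contains no critical value.

We claim that $\|P_N\nabla\Phi^\tau(x)\|$ has a positive lower bound for large $N$, $\tau\in[0,1]$, and $x\in E_N$ with $\Phi^\tau(x)\in I'$. Suppose it tends to zero along a sequence with $N\to\infty$. Since $(\lambda-\eta)\nabla H_C(x)$ is bounded in $L^2$, Lemma \ref{lem:nonres} bounds the sequence in $L^2$, and hence in $W$. A subsequence converges, weakly in $W$ and uniformly, to a critical point of some $\Phi^\tau$ with value in $I'$. This is impossible.

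Let $\rho$ be a cutoff function supported in $I'$ and equal to $1$ near $I$. The function $\partial_\tau\Phi^\tau$ is bounded, because $\varphi(r)-\eta r$ is. So the $\tau$-dependent vector field
\[
-\rho(\Phi^\tau)\,\partial_\tau\Phi^\tau\,\frac{P_N\nabla\Phi^\tau}{\|P_N\nabla\Phi^\tau\|^2}
\]
on $E_N$ is bounded and locally Lipschitz. Along its flow, $\frac{d}{d\tau}\Phi^\tau=(1-\rho(\Phi^\tau))\partial_\tau\Phi^\tau$, so no level in $I$ is entered or left. The time-one map is the required homeomorphism.
\end{proof}

\noindent\textbf{Removing the radial direction}

By \eqref{eq:profile}, $\Phi^1$ differs by at most $\delta$ from
\[
\widehat\Phi=\cA-\eta(\cH-1)_+=\min\{\cA,\ \cA-\eta\cH+\eta\}.
\]
We regard $\widehat\Phi$ as a function on $E_N$ and introduce the cones $\Gamma_a=\{x\in E_N\mid\cA(x)<a\cH(x)\}$.

\begin{lemma}\label{lem:mv}
For $0<a<b<\eta$ there are isomorphisms
\[
\Ho^{(m)}_{*+1}(\{\widehat\Phi<b\},\{\widehat\Phi<a\})\cong\Ho^{(m)}_*(\Gamma_b,\Gamma_a),
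\]
compatible with increasing $a$ and $b$.
\end{lemma}

\begin{proof}
The set $\{\widehat\Phi<a\}$ is the union of the open sets
\[
U_a=\{\cA<a\},\qquad U'_a=\{\eta\cH-\cA>\eta-a\}.
\]
Dilations show that $U_a\subset U_b$ and $U'_a\subset U'_b$ are homotopy equivalences. So the connecting map of the relative Mayer--Vietoris sequence identifies the left side with $\Ho^{(m)}_*(U_b\cap U_b',U_a\cap U_a')$.

On $U_a\cap U'_a$ we have $(\eta-a)\cA<a(\eta-a)<a(\eta\cH-\cA)$, and hence $\cA<a\cH$. Therefore
\[
\{\cH=1,\ \cA<a\}\subset U_a\cap U'_a\subset\Gamma_a .
\]
The last two sets meet each ray in an interval, so both deform radially onto the first. Thus $U_a\cap U'_a\subset\Gamma_a$ is a homotopy equivalence, and likewise for $b$.
\end{proof}

\noindent\textbf{Completing the square}

For $N\leq\infty$ and $v\in H^1_0$, put
\[
\Psi_N(v)=\frac{\cH^*(Av)}{\cA(P_Nv)}\ \text{ if }\cA(P_Nv)>0,\qquad\Psi_N(v)=+\infty\ \text{ otherwise.}
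\]
The sublevel set $\{\Psi_\infty<L\}$ deforms radially onto $\{\Psi_C<L\}$. Choose $c_0>0$ with $4\pi H_C^*(w)\geq c_0|w|^2$. Fourier expansion gives
\[
\cA(P_Nv)\leq\frac{\|Av\|^2}{4\pi}\leq\frac{\cH^*(Av)}{c_0},\qquad|\cA(v)-\cA(P_Nv)|\leq\frac{\cH^*(Av)}{c_0N}.
\]
Consequently
\begin{equation}\label{eq:psi}
\Psi_N\geq c_0,\qquad\bigl|\min\{\Psi_N,\eta\}-\min\{\Psi_\infty,\eta\}\bigr|\leq\frac{\eta^2}{c_0N}.
\end{equation}

\begin{lemma}\label{lem:square}
For $0<a<c_0$ and $b>a$ there are isomorphisms
\[
\Ho^{(m)}_{*+d}(\Gamma_b,\Gamma_a)\cong\Ho^{(m)}_*(\{\Psi_N<b\}),
\]
compatible with increasing $a$ and $b$.
\end{lemma}

\begin{proof}
On $\mathcal E=E_N\times L^2$ define, for any $b>0$,
\[
\Xi_b(x,w)=\cA(x)-\langle x,w\rangle+\tfrac1b\cH^*(w),\qquad X_b=\{\Xi_b<0\}.
\]
The sets $X_b$ are open and increase with $b$. The function $\Xi_b$ is convex in $w$. By Fenchel's formula its minimum over $w$ is $\cA(x)-b\cH(x)$, attained at $w=b\nabla H_C(x)$. So the projection $X_b\to\Gamma_b$ has convex fibres and a continuous section, and is a homotopy equivalence. It remains to compute $\Ho^{(m)}_*(X_b,X_a)$.

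Let $\zeta(x,w)$ be the orthogonal projection of $Ax-w$ to $E_N^{\leq0}$. Then $V=\ker\zeta$ is a closed subspace of $\mathcal E$ of codimension $d$. We look at $X_b$ on $V$ and off $V$.

A point of $V$ can be written uniquely as $(P_Nv+y,Av)$ with $v\in H^1_0$ and $y\in E_N^{\geq0}$. In these coordinates,
\[
\Xi_b=\cA(y)-\cA(P_Nv)+\tfrac1b\cH^*(Av).
\]
Since $\cA(y)\geq0$, shrinking $y$ deforms $X_b\cap V$ onto $\{\Psi_N<b\}$. In particular $X_a\cap V=\varnothing$, by \eqref{eq:psi}.

Off $V$, use the deformation $(x,w)\mapsto(x-t\zeta,w)$, $t\geq0$, where $\zeta=\zeta(x,w)$. It replaces $\zeta$ by $(I-tA)\zeta$. Since $A\leq0$ on $E_N^{\leq0}$, it preserves $\mathcal E\setminus V$, and
\[
\Xi_b(x-t\zeta,w)=\Xi_b(x,w)-t\|\zeta\|^2+t^2\cA(\zeta)\leq\Xi_b(x,w)-t\|\zeta\|^2 .
\]
So it preserves $X_b\setminus V$ and pushes every compact subset of $\mathcal E\setminus V$ into it. Hence $X_b\setminus V\subset\mathcal E\setminus V$ induces an isomorphism on $\Ho^{(m)}_*$ for every $b>0$. The same is then true of $X_a=X_a\setminus V\subset X_b\setminus V$. We conclude that
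\[
\Ho^{(m)}_{*+d}(X_b,X_a)\cong\Ho^{(m)}_{*+d}(X_b,X_b\setminus V)\cong\Ho^{(m)}_*(X_b\cap V)\cong\Ho^{(m)}_*(\{\Psi_N<b\}).
\]
The middle map is excision followed by the Thom isomorphism. As a tubular neighbourhood one can take the union of the open normal discs at the points of $X_b\cap V$, with radius the distance to $\mathcal E\setminus X_b$. All these maps commute with inclusions.
\end{proof}

\section{Positive ($S^1$-equivariant) symplectic homology and dual sublevel sets}\label{sec:main}

\begin{proposition}\label{prop:rank}
Let $0<L_1<L_2$ lie outside $\sigma$. For all $m\geq0$ and $k\in\Z$, the maps
\[
\Ho^{(m)}_k(\{\Psi_C<L_1\})\to\Ho^{(m)}_k(\{\Psi_C<L_2\}),\qquad\SH^{(m),+,<L_1}_{k+n+1}(C)\to\SH^{(m),+,<L_2}_{k+n+1}(C)
\]
have the same rank.
\end{proposition}

\begin{proof}
Choose $\eta>L_2$ outside $\sigma$, and $\varepsilon>0$ with $3\varepsilon<\min\{L_1,c_0,\min\sigma\}$. Choose $\delta$ so that the numbers $\varepsilon,2\varepsilon,L_1,L_2,\eta$ are at distance more than $10\delta$ from each other and from $\sigma_0$. Take a profile, and then a regular $H$ as in Lemma \ref{lem:one} with $|H-K|\leq\delta$. Let $I$ be the closed $3\delta$-neighbourhood of $\{\varepsilon,2\varepsilon,L_1,L_2\}$. Finally, take $N\geq\eta^2/(c_0\delta)$ so large that Corollary \ref{cor:morse} and Lemma \ref{lem:isotopy} apply to $I$.

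For an invariant function $\Phi$ and $|t|\leq3\delta$, let $r_j(\Phi,t)$ be the rank of
\[
\Ho^{(m)}_j(\{\Phi<L_1-t\},\{\Phi<\varepsilon-t\})\to\Ho^{(m)}_j(\{\Phi<L_2+t\},\{\Phi<2\varepsilon+t\}).
\]
For $\Phi_H$, which already lives on the quotient $M_N$, we use ordinary homology. If $|\Phi-\Phi'|\leq\delta$, the map for $(\Phi,t+\delta)$ factors through the map for $(\Phi',t)$. Hence
\[
r_j(\Phi,t+\delta)\leq r_j(\Phi',t).
\]
This applies, in either order, to $\Phi_H$ and $\Phi^0$, to $\Phi^1$ and $\widehat\Phi$, and by \eqref{eq:psi} to $\Psi_N$ and $\Psi_\infty$, since all levels involved are below $\eta$.

Let $R$ be the rank of the map in symplectic homology, and put $j=k+d+1$. Lemma \ref{lem:one} and Corollary \ref{cor:morse} give $r_j(\Phi_H,t)=R$. Lemma \ref{lem:isotopy} gives $r_j(\Phi^0,t)=r_j(\Phi^1,t)$. Lemmas \ref{lem:mv} and \ref{lem:square} give $r_j(\widehat\Phi,t)=r_k(\Psi_N,t)$, because $\{\Psi_N<3\varepsilon\}$ is empty. Therefore
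\begin{align*}
R=r_j(\Phi_H,3\delta)&\leq r_j(\Phi^1,2\delta)\leq r_k(\Psi_N,\delta)\leq r_k(\Psi_\infty,0)\\
&\leq r_k(\Psi_N,-\delta)\leq r_j(\Phi^0,-2\delta)\leq r_j(\Phi_H,-3\delta)=R .
\end{align*}
The middle term $r_k(\Psi_\infty,0)$ is the rank of the first map in the statement.
\end{proof}

\begin{proof}[Proof of Theorems B.1 and B.2]
Fix a degree $k$. Write $\mathsf V_L$ for the source and $\mathsf W_L$ for the target of the desired isomorphism. Both vanish for $L\leq0$.

For $L_1<L_2$ outside $\sigma$, the maps $\mathsf V_{L_1}\to\mathsf V_{L_2}$ and $\mathsf W_{L_1}\to\mathsf W_{L_2}$ have equal rank. For Theorem B.1 this is Proposition \ref{prop:rank} with $m=0$. For Theorem B.2 take $m$ large, and use \eqref{eq:stable} together with $\Ho^{(m)}_k=\Ho^{S^1}_k$ for $k\leq2m$.

Singular cycles have compact support, so $\mathsf V_L$ is the increasing union of the images of $\mathsf V_{L'}$ for $L'<L$. For $L'$ close to $L$, the map $\mathsf W_{L'}\to\mathsf W_L$ is an isomorphism. Hence $\dim\mathsf V_L=\dim\mathsf W_L<\infty$.

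A finite sequence of finite-dimensional vector spaces and linear maps is determined up to isomorphism by the dimensions and the ranks of all compositions; this is the normal form behind barcodes. So compatible isomorphisms exist over every finite set of levels. The sets $\operatorname{Iso}(\mathsf V_L,\mathsf W_L)$ are finite and non-empty, since the field is $\Z_2$, and their product over $L\notin\sigma$ is compact. Commutativity of a square is a closed condition on this product, and any finitely many of these conditions can be met. Hence all of them can be met at once.
\end{proof}

\section{Capacities and spectral invariants}

\begin{proof}[Proof of Theorem A]
The space $\Lambda$ is homotopy equivalent to the cone $\{\cA>0\}\subset H^1_0$. Shrinking the negative Fourier modes deforms this cone onto the complement of the origin in an infinite-dimensional Hilbert space, which is contractible. So $\Lambda\times_{S^1}ES^1\to BS^1$ is a weak homotopy equivalence. By duality over $\Z_2$, the set $\{\Psi_C<L\}$ has index at least $k$ exactly when
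\[
\Ho^{S^1}_{2k-2}(\{\Psi_C<L\})\to\Ho^{S^1}_{2k-2}(\Lambda)=\varinjlim_{L'}\Ho^{S^1}_{2k-2}(\{\Psi_C<L'\})
\]
is non-zero.

Suppose first that $C$ is smooth and non-degenerate. For $L\notin\sigma(\partial C)$, Theorem B.2 identifies this map with $\SH^{S^1,+,<L}_{n-1+2k}(C)\to\SH^{S^1,+}_{n-1+2k}(C)$. Being non-zero persists as $L$ grows, and the spectrum is nowhere dense. Thus $s_k(C)=c_k^{GH}(C)$.

Both invariants are monotone under inclusion and are multiplied by $r^2$ when $C$ is replaced by $rC$. For $c_k^{GH}$ see \cite{GH18}; for $s_k$ this holds because $H_C^*$ has the same two properties. For an arbitrary convex body $C$ and any $r>1$, there is a smooth non-degenerate convex body $C'$ with $C'\subset C\subset rC'$, since non-degeneracy is generic among strongly convex bodies. Then $s_k(C)$ and $c_k^{GH}(C)$ both lie in $[s_k(C'),r^2s_k(C')]$. Letting $r\to1$ finishes the proof.
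\end{proof}

\end{document}
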